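\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theostar}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\title[Lattices without a subgroup growth rate]{Complex hyperbolic lattices without a factorial subgroup growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the factorial growth rate of the number of finite index subgroups of a lattice in a simple Lie group need not exist. The examples are torsion-free cocompact lattices in $\PU(2,1)$ and $\PU(3,1)$. We give an asymptotic formula for their number of subgroups of even index, and prove that the exponent in odd index is strictly smaller.
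\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgroup growth}

For a finitely generated group $\Gamma$, let $s_n(\Gamma)$ be the number of its subgroups of index $n$. This number is at most $n^{Cn}$ for some constant $C$. If $\Gamma$ is {\em large}, meaning that a subgroup of finite index surjects onto a nonabelian free group, then it is also at least $n^{cn}$ for some $c>0$ and infinitely many $n$. The first quantity to understand is then the {\em factorial growth rate}
\begin{equation} \label{rate}
  \lim_{n \to +\infty} \frac{\log s_n(\Gamma)}{n\log n}.
\end{equation}

For the fundamental group $\Sigma$ of a closed orientable surface of genus $g \ge 2$, T.~M\"uller and J.-C.~Schlage-Puchta \cite{MP} proved that
\begin{equation} \label{surface}
  s_n(\Sigma) \sim 2n \cdot (n!)^{2g-2}.
\end{equation}
By work of M.~Liebeck and A.~Shalev \cite{LiSh}, the limit \eqref{rate} exists for every lattice in $\mathrm{PSL}_2(\RR) \cong \PU(1,1)$ and is proportional to the covolume. Arithmetic lattices with the congruence subgroup property have far fewer subgroups, and their rate is zero \cite{LuSe}.

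H.~Baik, B.~Petri and J.~Raimbault \cite{BPR} asked whether \eqref{rate} exists and how to compute it, with hyperbolic lattices in higher dimensions as their motivation. They computed it for all right-angled Artin groups and for some right-angled Coxeter groups. Other families of large groups are studied in \cite{MPex, SP}. To our knowledge, no lattice in a simple Lie group was known for which the limit fails to exist. In this paper we construct such lattices.

\subsection{Complex hyperbolic lattices}

The group $\PU(d,1)$ is the group of holomorphic automorphisms of the unit ball $\BB^d \subset \CC^d$. Let $E \subset \CC$ be a CM field. Take a Hermitian form on $E^{d+1}$ which has signature $(d,1)$ at the given complex place and is definite at the others. Its unitary group over the integers of $E$ gives a lattice in $\PU(d,1)$. Lattices commensurable with one of these are called {\em arithmetic of the simplest type}.

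\begin{theostar} \label{Main_lattice}
  Let $d \ge 2$ and let $\Gamma \subset \PU(d,1)$ be a cocompact arithmetic lattice of the simplest type which is large. There is $c > 0$ such that, for infinitely many positive integers $h$, some torsion-free lattice $\Lambda$ commensurable with $\Gamma$ satisfies
  \[
  s_{2n}(\Lambda) \sim 4n \cdot (n!)^{2h} \quad \text{as } n \to +\infty
  \]
  and
  \[
  s_n(\Lambda) \le n^{(1-c)hn} \quad \text{for all large odd } n.
  \]
  In particular $\log s_n(\Lambda)/(n \log n)$ tends to $h$ along the even integers, and has no limit.
\end{theostar}

Lattices $\Gamma$ as in the statement exist for $d=2$ and $d=3$ (see \ref{sec_DM}).

The proof gives two further differences with the Fuchsian case. First, $\Lambda$ has a subgroup $\Lambda'$ of index two with $s_n(\Lambda') \sim 4n \cdot (n!)^{2h}$. So the existence of \eqref{rate} is not a commensurability invariant of lattices. Second, for all large $n$, even or odd, $\Lambda$ has at most $n^{(1-c)hn}$ maximal subgroups of index $n$. In a Fuchsian group almost all subgroups of large index are maximal \cite{LiSh}.

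We do not determine the true exponent in odd index. The existence of \eqref{rate} for real hyperbolic lattices, in particular in dimension 3, is not settled here either.

\subsection{Groups with two fibrations} \label{sec_setting}

Theorem \ref{Main_lattice} follows from a statement about abstract groups. Let $G$ be finitely generated. We call a nonzero morphism $\chi : G \to \RR$ {\em connected} if $\{\chi \le 0\}$ spans a connected subgraph of the Cayley graph of $G$. This does not depend on the finite generating set. Up to a sign convention, it says that $\chi$ lies in the Bieri--Neumann--Strebel invariant \cite{BNS, Strebel}.

Let $\Sigma$ be a closed orientable surface group of genus $g \ge 5$, and write $\Sigma \wr \ZZ/2 = (\Sigma \times \Sigma) \rtimes \langle \tau \rangle$, where $\tau$ exchanges the factors. Suppose that we are given a group $H$ and surjective morphisms
\[
F : H \to \Sigma \wr \ZZ/2, \qquad \varphi : \Sigma \to \ZZ.
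\]
Let $G = F^{-1}(\Sigma \times \Sigma)$, let $f_1, f_2 : G \to \Sigma$ be the two coordinates of $F$, and put $N_i = \ker f_i$ and $\phi_i = \varphi \circ f_i$. Our hypotheses are:
\begin{itemize}
\item[(i)] $N_1$ and $N_2$ are finitely generated, and hence so is $G = N_1N_2$;
\item[(ii)] $v_1\phi_1 + v_2\phi_2$ is connected whenever $v_1, v_2 \in \RR$ are both nonzero.
\end{itemize}
For $m \ge 1$ define
\[
\Sigma_m = \varphi^{-1}(m\ZZ), \qquad H_m = F^{-1}(\Sigma_m \wr \ZZ/2), \qquad G_m = G \cap H_m, \qquad h = m(g-1).
\]

\begin{theostar} \label{Main_group}
  Assume {\rm (i)} and {\rm (ii)}. There is $c>0$ such that, for every large enough even $m$, the following hold for all large $n$.
  \begin{enumerate}
  \item At most $n^{2(1-c)hn}$ subgroups of index $n$ in $G_m$ contain neither $N_1 \cap G_m$ nor $N_2 \cap G_m$.
  \item At most $n^{(1-c)hn}$ subgroups of index $n$ in $H_m$ are not contained in $G_m$.
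  \end{enumerate}
\end{theostar}

\subsubsection{The main term}

The surface group $\Sigma_m$ has Euler characteristic $-2h$, and each $f_i$ maps $G_m$ onto it. For $n>1$, pulling back gives two disjoint families of $s_n(\Sigma_m)$ subgroups of index $n$ in $G_m$. By \eqref{surface} and Theorem \ref{Main_group} all other subgroups are negligible, so that
\[
s_{2n}(H_m) \sim s_n(G_m) \sim 4n \cdot (n!)^{2h}.
\]
A subgroup of odd index in $H_m$ is not contained in $G_m$, and neither is a maximal subgroup of index greater than two. So Theorem \ref{Main_lattice} and the remarks after it follow, with $\Lambda = H_m$ and $\Lambda' = G_m$, once we find a torsion-free lattice $H$ commensurable with $\Gamma$ satisfying (i) and (ii). This is done in Proposition \ref{construction}.

\subsubsection{The upper bound}

The Schreier graph of $G_m$ in $G$ is a torus $(\ZZ/m)^2$. We reconstruct a permutation representation of $G_m$ by exploring this torus along a growing square. When the corners are rounded, hypothesis (ii) ensures that each new row or column needs only $2g-2$ new generators. The idea of enlarging a convex region by means of connected characters is due to R.~Bieri and R.~Strebel \cite{BS} (see also \cite{BNS}).

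The generators for a new row conjugate a known piece of $N_2$ to known elements, so they are determined by one value on each orbit of that piece. A similar balance between orbits and centralisers underlies the count for Artin groups in \cite{BPR}. Here it gives exactly the exponents $2h$ and $h$. The remaining work, in Lemma \ref{dichotomy}, is to show that a definite proportion is lost when neither $N_1 \cap G_m$ nor $N_2 \cap G_m$ has a fixed point.

\subsection{Layout of the paper}

Section \ref{examples} contains examples and the construction of the lattices. It is the only section which uses geometry. In Section \ref{generation} we describe a generating set for $G_m$, and in Section \ref{counting} we use it to prove Theorem \ref{Main_group}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples} \label{examples}

\subsection{Wreath products}

The role of parity is easy to see for $H = \Sigma \wr \ZZ/2$ itself. A transitive action of odd degree $n$ remains transitive on $\Sigma \times \Sigma$. The two factors are conjugate, so both have orbits of size at least $\sqrt n$, and each lies in the very small centraliser of the other. This argument does not apply to a cocompact lattice of rank one, which contains no $\ZZ^2$.

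\subsection{Deligne--Mostow lattices} \label{sec_DM}

The lattices of P.~Deligne and G.~D.~Mostow \cite{DM} with weights
\[
\tfrac15(2,2,2,2,2) \quad \text{and} \quad \tfrac18(1,3,3,3,3,3)
\]
are cocompact and arithmetic of the simplest type, in $\PU(2,1)$ and $\PU(3,1)$ respectively. They are orbifold fundamental groups of moduli spaces of weighted points on the projective line. Forgetting all but four points of equal weight gives surjections onto the hyperbolic triangle groups of types $(5,5,5)$ and $(4,4,4)$; see \cite{Deraux} for such maps. Both lattices are therefore large.

\subsection{Constructing lattices satisfying (i) and (ii)}

We use two facts about a compact K\"ahler manifold $X$.
\begin{itemize}
\item[(K1)] If $\pi_1(X)$ surjects onto a nonabelian free group, then it has a surjection with finitely generated kernel onto a cocompact Fuchsian group, together with an equivariant nonconstant holomorphic map from the universal cover of $X$ to $\BB^1$. This is due to Siu, Beauville and Catanese; see \cite{Catanese, Py}.
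\item[(K2)] There are finitely many holomorphic maps $\psi_j$ from $X$ to compact Riemann surfaces such that every nonzero class in $H^1(X,\RR)$ which is not connected equals $[\mathrm{Re}\, \psi_j^*\zeta]$, for some $j$ and some holomorphic 1-form $\zeta$. This is due to T.~Delzant: see \cite[Th\'eor\`eme 1.1]{Del1}, and \cite{Del2} for the finiteness.
\end{itemize}
The first step below, moving a holomorphic map by the commensurator, is a familiar device (compare \cite{LIP}).

\begin{prp} \label{construction}
  Let $\Gamma$ be as in Theorem \ref{Main_lattice}. There are a torsion-free lattice $H$ commensurable with $\Gamma$ and morphisms $F, \varphi$ as in \ref{sec_setting} which satisfy {\rm (i)} and {\rm (ii)}.
\end{prp}

\begin{proof}
  By (K1), after passing to a subgroup of finite index we may assume that $\Gamma$ is torsion-free, lies in the integral unitary group, and has a surjection $f$ with finitely generated kernel onto a closed orientable hyperbolic surface group $\Delta$. Let $\Phi : \BB^d \to \BB^1$ be the equivariant holomorphic map.

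  \medskip

  {\em The second fibration.} Take a point where $d\Phi \ne 0$. As $d \ge 2$, some complex reflection $\iota$ of order two fixes this point and does not preserve $\ker d\Phi$. It satisfies
  \begin{equation} \label{independent}
    d\Phi \wedge d(\Phi \circ \iota) \not\equiv 0.
  \end{equation}
  This condition is open and $E$ is dense in $\CC$, so it also holds for some reflection $\iota$ defined over $E$. Such a reflection commensurates $\Gamma$. Put $G' = \Gamma \cap \iota\Gamma\iota$ and $H' = G' \rtimes \langle \iota \rangle$, and define $F : H' \to \Delta \wr \ZZ/2$ by
  \[
  F(\gamma) = (f(\gamma), f(\iota\gamma\iota)) \ \text{ for } \gamma \in G', \qquad F(\iota) = \tau.
  \]
  The kernels $N_1', N_2' \subset G'$ of the two coordinates are finitely generated.

  The group $G'/N_2'$ acts cocompactly on $N_2' \bs \BB^d$ and properly on $\BB^1$. Hence the map $N_2' \bs \BB^d \to \BB^1$ induced by $\Phi \circ \iota$ has compact fibres. If $f(N_2')$ were trivial, then $\Phi$ would descend to $N_2' \bs \BB^d$ and be locally constant on these fibres, contradicting \eqref{independent}. So $f(N_2')$ is a nontrivial finitely generated normal subgroup of the surface group $f(G')$, and it has finite index. It follows that $F(H')$ has finite index in $\Delta \wr \ZZ/2$.

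  \medskip

  {\em Removing torsion.} The group $\ker F = N_1' \cap N_2'$ is nontrivial, since otherwise $N_1'$ and $N_2'$ would commute and $G'$ would contain $\ZZ^2$. As it is normal in the non-elementary torsion-free hyperbolic group $G'$, it is nonabelian. So $\iota$ does not invert all of its elements, and there is $\sigma \in \iota \ker F$ with $\sigma^2 \ne 1$. Since $\sigma^2 \in G'$, the element $\sigma$ has infinite order.

  The arithmetic group $H'$ embeds in some $\mathrm{GL}_N(\ZZ)$. The orders of $\sigma$ modulo powers of $2$ are unbounded and have bounded odd part. Hence there is a normal subgroup $J$ of finite index in $H'$, contained in $G'$, modulo which the order of $\sigma$ is divisible by $4$. Every nontrivial torsion element of $H'$ has order two and lies outside $G'$. An element of $\langle \sigma \rangle J$ outside $G'$ is congruent modulo $J$ to an odd power of $\sigma$, so it does not have order two. Thus $\langle \sigma \rangle J$ is torsion-free.

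  The image of $\langle \sigma \rangle J$ under $F$ has finite index and contains $\tau$. It therefore contains $\Sigma \wr \ZZ/2$ for some subgroup $\Sigma \subset \Delta$ of finite index and genus at least $5$. Let $H$ be the preimage of $\Sigma \wr \ZZ/2$ in $\langle \sigma \rangle J$. Each $N_i$ has finite index in $N_i'$, so (i) holds.

  \medskip

  {\em Choosing $\varphi$.} Let $X = G \bs \BB^d$ and $Z = \Sigma \bs \BB^1$, and let $\Phi_1, \Phi_2 : X \to Z$ be induced by $\Phi$ and $\Phi \circ \iota$. Let $\psi_j$ be as in (K2). Say that a nonzero holomorphic 1-form $\xi$ on $Z$ is {\em $j$-bad} if $v_1\Phi_1^*\xi + v_2\Phi_2^*\xi$ is a pullback by $\psi_j$ for some nonzero reals $v_1, v_2$.

  Suppose that $\xi$ and $\xi' = \theta\xi$ are both $j$-bad, with coefficients $v_i$ and $v_i'$, where $\theta$ is meromorphic. Two holomorphic 1-forms pulled back from the same curve have zero exterior product. By \eqref{independent} this gives
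  \[
  v_1v_2' \cdot \theta \circ \Phi_2 = v_2v_1' \cdot \theta \circ \Phi_1.
  \]
  The image of $(\Phi_1,\Phi_2)$ has nonempty interior, so $\theta$ is constant. Thus all bad forms lie in finitely many complex lines, and the classes of their real parts lie in finitely many planes of $H^1(Z,\RR)$.

  Let $\varphi$ be a primitive integral class outside these planes. A holomorphic 1-form on $X$ is determined by the class of its real part, so (K2) gives (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generating the groups $G_m$} \label{generation}

From now on we work in the setting of \ref{sec_setting}, assume (i) and (ii), and write $\phi = (\phi_1,\phi_2) : G \to \ZZ^2$. Thus $G_m = \phi^{-1}(m\ZZ^2)$.

\subsection{Generators for $G$}

Choose a presentation
\begin{equation} \label{relation}
  \Sigma = \langle x_0, \ldots, x_{2g-1} : [x_0,x_1][x_2,x_3] \cdots [x_{2g-2},x_{2g-1}] = 1 \rangle
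\end{equation}
in which $\varphi(x_0)=1$ and $\varphi(x_\nu)=0$ for $\nu \ge 1$. Choose $b, u_1, \ldots, u_{2g-1} \in N_1$ with images $x_0, \ldots, x_{2g-1}$ under $f_2$. Choose $\sigma \in H$ with $F(\sigma)=\tau$, and put
\[
a = \sigma b \sigma^{-1}, \qquad t_\nu = \sigma u_\nu \sigma^{-1}, \qquad T = \{t_1, \ldots, t_{2g-1}\}, \qquad U = \{u_1, \ldots, u_{2g-1}\}.
\]
By (i) there is a finite set $W \subset N_1 \cap N_2$ such that
\[
N_2 = \langle a, T, W \rangle, \qquad N_1 = \langle b, U, W \rangle.
\]
The set $S = \{a,b\} \cup T \cup U \cup W$ generates $G$. We have $\phi(a)=(1,0)$ and $\phi(b)=(0,1)$, and $\phi$ vanishes on the other generators.

For an interval of integers $I=[i,j]$ define
\[
A[I] = A[i,j] = \langle a^k(T \cup W)a^{-k} : k \in I \rangle, \qquad B[I] = B[i,j] = \langle b^k(U \cup W)b^{-k} : k \in I \rangle.
\]
The union of the groups $A[I]$ is the normal subgroup $N_2 \cap \ker\phi$. Every statement below has a {\em mirror} statement with the same proof, obtained by exchanging $a, T, A$ with $b, U, B$ and the two coordinates of $\ZZ^2$. Constants are chosen to work for both.

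\begin{lem} \label{spread}
  There is an integer $L \ge 1$ such that for $s \in S^{\pm1}$, $i \le 0 \le j$ and $k \in [i,j]$ we have
  \[
  sA[i,j]s^{-1} \subset A[i-L,j+L] \quad \text{and} \quad sa^ks^{-1}a^{-k} \in A[i-L,j+L].
  \]
\end{lem}

\begin{proof}
  For $y \in \{a\} \cup T \cup W$, write $sys^{-1} \in N_2$ as a word in $\{a\} \cup T \cup W$. Its exponent sum in $a$ is $\phi_1(y)$. Let $L$ bound the lengths of these words. Substituting them into $a^kya^{-k}$ (for $y \in T \cup W$) or into $a^k$ gives a word all of whose prefixes have exponent sum in $[i-L,j+L]$. Such a word, if its total exponent sum is $e$, lies in $A[i-L,j+L]\,a^e$.
\end{proof}

The aim of this section is the following proposition, in which nothing depends on $m$ except the last item.

\begin{prp} \label{filtration}
  There are an integer $D \ge 1$ and finitely generated subgroups $K_D \subset K_{D+1} \subset \cdots$ of $\ker\phi$ with the following properties.
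  \begin{enumerate}
  \item For $r>D$, the group $K_r$ is generated by $K_{r-1}$ and the elements $b^{\pm r}u_\nu b^{\mp r}$ and $a^{\pm r}t_\nu a^{\mp r}$ with $2 \le \nu \le 2g-1$.
  \item For $r>D$ and $e=r-D$, the group $K_{r-1}$ contains
  \[
  b^{\pm r}A[-e-L,e+L]\,b^{\mp r} \quad \text{and} \quad a^{\pm r}B[-e-L,e+L]\,a^{\mp r}.
  \]
  \item For $m=2\ell$, the group $G_m$ is generated by $K_{\ell+D}$, $a^m$ and $b^m$.
  \end{enumerate}
\end{prp}

\subsection{Adding one point at a time}

A word in $S^{\pm1}$ {\em read from} $z \in \ZZ^2$ visits the points $z+\phi(\gamma)$, where $\gamma$ runs over its prefixes. For $R \subset \ZZ^2$ containing $0$, let $\Pi(R)$ be the group of elements of $\ker\phi$ represented by a word which stays in $R$ when read from $0$. It is finitely generated if $R$ is finite, being a quotient of the fundamental group of a finite graph.

For $\lambda \ge 1$ put
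\[
\Theta(z) = \cosh(z_1/\lambda) + \cosh(z_2/\lambda).
\]
Enumerate $\ZZ^2$ so that $\Theta$ is nondecreasing, and let $R(z)$ be the set of points preceding $z$. The neighbours of $z$ in $R(z)$ are exactly those obtained by decreasing $|z_1|$ or $|z_2|$. Call $z \ne 0$ {\em regular} if $\Pi(R(z) \cup \{z\})$ is generated by $\Pi(R(z))$ together with
\begin{itemize}
\item the $b^ju_\nu b^{-j}$ for $\nu \ge 2$, if $z=(0,j)$;
\item the $a^it_\nu a^{-i}$ for $\nu \ge 2$, if $z=(i,0)$;
\item no further element, if $z$ is on neither axis.
\end{itemize}

\begin{lem} \label{regular}
  For some $\lambda$, all but finitely many points are regular.
\end{lem}

\begin{proof}
  Suppose not. Then there is a sequence of pairs $(\lambda,z)$, with $z$ not regular for $\lambda$, along which $\lambda \to \infty$ and $|z|/\lambda \to \infty$. Passing to a subsequence, we may assume that
  \[
  \Theta(z)^{-1}\big(\sinh(z_1/\lambda), \sinh(z_2/\lambda)\big) \to v = (v_1,v_2),
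  \]
  and then $|v_1|+|v_2|=1$. For fixed $y \in \ZZ^2$, Taylor's formula shows that $\lambda(\Theta(z+y)-\Theta(z))/\Theta(z)$ tends to $\langle v,y \rangle$. Hence
  \begin{equation} \label{earlier}
    \text{if } \langle v,y \rangle < 0, \text{ then } z+y \in R(z) \text{ far enough along the sequence.}
  \end{equation}

  An {\em excursion} is a word, read from a point of $R(z)$, which steps to $z$, reads at most one letter of $(T \cup U \cup W)^{\pm1}$ there, and steps back into $R(z)$. After inserting backtracks, any path in $R(z) \cup \{z\}$ with endpoints in $R(z)$ is a concatenation of excursions and paths in $R(z)$. Call an excursion {\em removable} if it equals in $G$ a word which stays in $R(z)$ when read from the same point. Only finitely many words occur as excursions.

  \medskip

  Suppose first that $v_1v_2 \ne 0$, and put $\chi = v_1\phi_1+v_2\phi_2$. Eventually $z_i$ has the sign of $v_i$ for $i=1,2$. Lift an excursion to the Cayley graph so that its first visit to $z$ is at the identity. Both endpoints then have $\chi<0$. By (ii), and after translating by the endpoint where $\chi$ is larger, they are joined by a path on which $\chi<0$. Applying \eqref{earlier} to the vertices of these finitely many paths, we see that eventually all excursions are removable. So $z$ is regular, a contradiction.

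  \medskip

  Up to taking the mirror, the remaining case is $v=(0,\eps)$ with $\eps=\pm1$. Put $\bar b = b^\eps$ and $z'=z-(0,\eps)$. If $z_1 \ne 0$, put $\bar a = a^{-\mathrm{sign}(z_1)}$. By \eqref{earlier}, any fixed element of $N_2$, written in $\{a\} \cup T \cup W$ and read from $z'$, eventually stays in $R(z)$. We will use this for finitely many elements. It suffices to treat the following excursions from $z'$:
  \[
  \bar b s \bar b^{-1} \ \ (s \in T \cup W), \qquad \bar b u \bar b^{-1} \ \ (u \in U), \qquad \bar b \bar a \ \ (\text{if } z_1 \ne 0).
  \]
  Those of the first kind lie in $N_2$, so they are removable. If $z_1 \ne 0$ then the others are removable too, because
  \[
  \bar b \bar a = (\bar b \bar a \bar b^{-1})\,\bar b \quad \text{and} \quad \bar b u \bar b^{-1} \in (N_2 \cap \ker\phi) \cdot (\bar a \bar b)\,u\,(\bar a \bar b)^{-1}.
  \]
  If $z_1=0$, the excursions $\bar b u_\nu \bar b^{-1}$ with $\nu \ge 2$ give the permitted new generators. By the relation \eqref{relation}, $\bar b u_1 \bar b^{-1}$ is a product of these and their inverses, of elements of $U^{\pm1}$, and of an element of $N_2 \cap \ker\phi$. In both cases $z$ is eventually regular, again a contradiction.
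\end{proof}

\subsection{Proof of Proposition \ref{filtration}}

Fix $\lambda$ as in Lemma \ref{regular} and put
\[
R_r = \{z : \Theta(z) < \Theta(0,r+1)\}, \qquad K_r = \Pi(R_r).
\]
Let $D_0 > \lambda\log\lambda$ be an integer. For $|i| \le r-D_0$ we have
\[
\cosh\frac i\lambda - 1 \le \sinh\frac{|i|}\lambda \le e^{-D_0/\lambda}\sinh\frac r\lambda < \frac1\lambda \sinh\frac r\lambda \le \cosh\frac{r+1}\lambda - \cosh\frac r\lambda.
\]
Hence $R_r$ contains the rectangle $[D_0-r,r-D_0] \times [-r,r]$ and its mirror. Choose $D \ge D_0+2L+1$ so large that all points outside $R_D$ are regular.

The points of $R_r \setminus R_{r-1}$ on the axes are $(0,\pm r)$ and $(\pm r,0)$, which gives (1). By Lemma \ref{spread}, the first group in (2) lies in
\[
b^{\pm(r-1)}A[-e-2L,e+2L]\,b^{\mp(r-1)}.
\]
This is contained in $K_{r-1}$ because $e+2L \le r-1-D_0$, which gives (2). Finally $R_{\ell+D}$ contains the square $[-\ell,\ell]^2$, and the Schreier graph of $G_m$ is this square with opposite sides identified. Its fundamental group is generated by loops in the square and by the two loops $a^m$ and $b^m$, which gives (3). \qed

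%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Upper bound for the number of mixed actions} \label{counting}

Groups act on the right. Call an action of $G_m$ on $[n]=\{1,\ldots,n\}$ {\em mixed} if neither $N_1 \cap G_m$ nor $N_2 \cap G_m$ has a fixed point. Throughout this section $m=2\ell$ is large. Constants implied by $O(\cdot)$ may depend on $m$.

\begin{prp} \label{upper_bound}
  There are $\delta>0$ and $C$, independent of $m$, such that for all large even $m$:
  \begin{enumerate}
  \item there are at most $e^{O(n)}n^{(2(1-\delta)h+C)n}$ mixed actions of $G_m$ on $[n]$;
  \item there are at most $e^{O(n)}n^{((1-\delta)h+C)n}$ actions of $H_m$ on $[n]$ with mixed restriction to $G_m$.
  \end{enumerate}
\end{prp}

We will describe an action by $O(n)$ bits and a list of {\em entries}, which are elements of $[n]$, in such a way that a fixed procedure recovers it. The number of descriptions with at most $\kappa n$ entries is at most $e^{O(n)}n^{\kappa n}$.

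\subsection{Small and large orbits}

Fix a mixed action and let $\Omega$ be the induced $G$-set. It is a disjoint union of sets $\Omega_z$ of size $n$, indexed by $z \in (\ZZ/m)^2$, with
\[
\Omega_0 = [n], \qquad \Omega_z\gamma = \Omega_{z+\phi(\gamma)}.
\]
The groups $N_i \cap G_m$ are normal in $G$, so they have no fixed point in $\Omega$.

For $x \in \Omega$, let $p(x)$ and $q(x)$ be the sizes of its orbits under $\langle U \rangle$ and $\langle T \rangle$ respectively. For an interval $I$ containing $0$ define
\[
\alpha_I(x) = \begin{cases} 0 & \text{if } p(x)=1, \\ 1/4 & \text{if } p(x)=2, \\ 1/|xA[I]| & \text{if } p(x) \ge 3, \end{cases}
\qquad
\beta_I(x) = \begin{cases} 0 & \text{if } q(x)=1, \\ 1/4 & \text{if } q(x)=2, \\ 1/|xB[I]| & \text{if } q(x) \ge 3. \end{cases}
\]
Since $|xA[I]| \ge q(x)$ and $|xB[I]| \ge p(x)$, we have
\begin{equation} \label{balance}
  \alpha_I(x)+\beta_I(x) \le 1, \qquad \text{and} \qquad \alpha_I(x)+\beta_I(x) \le \tfrac34 \ \text{ if } p(x), q(x) \ge 2.
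\end{equation}

\begin{lem} \label{step}
  Let $r>D$ and $e=r-D$. Fix a sign and let $z=(i,\pm r)$. Let $I$ be an interval containing $0$ with $i+I \subset [-e,e]$. Given the action of $K_{r-1}$ on $[n]$, the actions of the elements $b^{\pm r}u_\nu b^{\mp r}$, $\nu \ge 2$, can be described by $O(n)$ bits and at most
  \[
  (2g-2)\sum_{x \in \Omega_z} \alpha_I(x)
  \]
  entries. At the price of $n$ further entries, $\alpha_I(x)$ may be replaced by $\min(\alpha_I(x),1/2)$ for every $x$ fixed by $A[-L,m+L]$.
\end{lem}

\begin{proof}
  Identify $[n]$ with $\Omega_z$ by means of $\gamma=b^{\pm r}a^i$, so that $y \in G_m$ acts on $\Omega_z$ as $\gamma y\gamma^{-1}$ acts on $[n]$. By Proposition \ref{filtration}(2) we know the action of
  \[
  A' = A[-e-i-L,\,e-i+L]
  \]
  on $\Omega_z$. Let $u=u_\nu$ with $\nu \ge 2$. By Lemma \ref{spread}, $ua^iu^{-1}a^{-i} \in A[-e-L,e+L]$. So $b^{\pm r}ub^{\mp r}$ and $\gamma u\gamma^{-1}$ differ by an element of $K_{r-1}$, and it is enough to describe the action of $u$ on $\Omega_z$.

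  Record the sets $\{p=1\}$ and $\{p=2\}$ and the fixed set of each $u_\nu$, using $O(n)$ bits. Record the $\langle U \rangle$-orbits of size two, using one entry for each. This determines all the $u_\nu$ on $\{p \le 2\}$. It uses $1/2 \le (2g-2)/4$ entries per point of $\{p=2\}$.

  For $y \in A[I]$ we have $u^{-1}yu \in A'$ by Lemma \ref{spread}, and
  \[
  (xy)u = (xu)(u^{-1}yu).
  \]
  So the value of $u$ at one point determines it on the whole $A[I]$-orbit of that point. We need $2g-2$ entries for each orbit contained in $\{p \ge 3\}$, and none for the other orbits. The number of the former orbits is at most $\sum_{p(x) \ge 3} 1/|xA[I]|$. This proves the first statement.

  For the second, also record the action of $a^m$ on $\Omega_z$ and the set of points fixed by $A[-L,m+L]$. If $x$ is such a point, Lemma \ref{spread} gives $(xa^m)u=(xu)a^m$. So the values of $u$ at $x$ and at $xa^m$ determine each other, and we may merge their orbits in the previous argument. The group $N_2 \cap G_m$ is generated by $a^m$ and $A[0,m-1]$. As the action is mixed, it follows that $xa^m \ne x$. Hence the merged class of $x$ has at least two elements.
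\end{proof}

\subsection{Gaining a definite proportion}

Put $w=\ell-D$. Let $Y$ be the union of the $\Omega_z$ with $z_1-z_2 \equiv \ell \pmod m$. For $x \in Y$ define
\[
\omega(x) = \alpha_{[0,w]}(x)+\alpha_{[-w,0]}(x)+\beta_{[0,w]}(x)+\beta_{[-w,0]}(x).
\]
By \eqref{balance} we have $\omega \le 2$. Call $x$ {\em light} if $\omega(x) \le 3/2$.

\begin{lem} \label{dichotomy}
  There is $\eta \in (0,1/10]$, independent of $m$ and $n$, such that for large $m$ every mixed action satisfies at least one of the following:
  \begin{itemize}
  \item[(a)] at least $\eta|Y|$ points of $Y$ are light;
  \item[(b)] at least $\frac7{10}|Y|$ points of $Y$ are fixed by $A[-L,m+L]$ or by $B[-L,m+L]$.
  \end{itemize}
\end{lem}

\begin{proof}
  Call $x \in Y$ {\em horizontal} if $p(x)>1$ and $A[-w,w]$ fixes $x$. Call it {\em vertical} if $q(x)>1$ and $B[-w,w]$ fixes $x$. Suppose that $x$ is not light. By \eqref{balance}, one of $p(x)$, $q(x)$ equals $1$. If $q(x)=1$ then both $\beta$-terms of $\omega(x)$ vanish. Each $\alpha$-term is either $1$ or at most $1/2$, so both equal $1$ and $x$ is horizontal. Likewise $x$ is vertical if $p(x)=1$.

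  \medskip

  {\em The constants.} Let $\chi=\phi_1-\phi_2$. Consider the finitely many elements
  \[
  \mu = a^iya^{-i}, \qquad y \in T \cup W, \quad |i| \le D+2L,
  \]
  and their mirrors. By (ii), both $\chi$ and $-\chi$ are connected. So each of these elements is represented by a word in $S^{\pm1}$ with $\chi \le 0$ on all prefixes, and by another with $\chi \ge 0$ on all prefixes. Let $Q$ be twice the largest length of these words. Let $M$ be the size of the ball of radius $Q$ in $G$, and put $\eta=1/(10M)$. Take $m$ so large that $w \ge Q+D+2L$ and that
  \begin{equation} \label{nearby}
    \gamma T\gamma^{-1} \subset A[-w,w], \qquad \gamma U\gamma^{-1} \subset B[-w,w]
  \end{equation}
  for all $\gamma$ of length at most $Q$.

  \medskip

  {\em Extending the fixed interval.} Let $x$ be horizontal, and suppose that no light point lies within distance $Q$ of $x$ in the Schreier graph of $\Omega$. We claim that $x$ is fixed by $A[-\ell-L,\ell+L]$.

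  By \eqref{nearby}, all points within distance $Q$ of $x$ are fixed by $T$. Those which lie in $Y$ are therefore not vertical, so they are horizontal. Let $\mu=a^iya^{-i}$ with $y \in T \cup W$ and $0 \le i \le D+2L$, and take its word with $\chi \le 0$ on prefixes. Let $\gamma$ be a prefix and put $e=-\chi(\gamma)$, so that $0 \le e \le Q/2$. The point $x\gamma a^e$ lies in $Y$ within distance $Q$ of $x$, so it is horizontal. Hence $x\gamma$ is fixed by $A[e-w,e+w]$, which contains $A[-L,w]$.

  Put $k=w-L$. Lemma \ref{spread} now gives $x\gamma sa^k=x\gamma a^ks$ for all $s \in S^{\pm1}$. By induction on the length of the prefix, $x\gamma a^k=xa^k\gamma$. For the whole word this reads
  \[
  xa^k\mu = x\mu a^k = xa^k,
  \]
  since $\mu \in A[-w,w]$ fixes $x$. Thus $x$ is fixed by $A[k,k+D+2L]=A[w-L,\ell+L]$. The same argument, with $k=L-w$, with $-D-2L \le i \le 0$ and with the words having $\chi \ge 0$ on prefixes, shows that $x$ is fixed by $A[-\ell-L,L-w]$. This proves the claim. The mirror claim holds for vertical points.

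  \medskip

  {\em Counting.} Let $Y_A$ be the set of horizontal points fixed by $A[-\ell-L,\ell+L]$, and let $Y_B$ be its mirror. These sets are disjoint. Suppose that (a) fails. Then fewer than $|Y|/10$ points are within distance $Q$ of a light point, so by the claim
  \[
  |Y_A|+|Y_B| \ge \tfrac9{10}|Y|.
  \]
  The sets $Y_Aa^{\ell}$, $Y_Aa^{-\ell}$ and $Y_Bb^\ell$ all lie in $\bigcup_j \Omega_{(j,j)}$, which has $|Y|$ elements. The points of the first two are fixed by $T$. For $x \in Y_B$ and $t \in T$, the mirror of Lemma \ref{spread} gives $xb^\ell t=xtb^\ell$, so no point of $Y_Bb^\ell$ is fixed by all of $T$. Therefore
  \[
  |Y_Aa^\ell \cap Y_Aa^{-\ell}| \ge 2|Y_A|-(|Y|-|Y_B|) \ge |Y_A|-\tfrac1{10}|Y|.
  \]
  The left-hand side is the number of $x \in Y_A$ with $xa^m \in Y_A$. Such an $x$ is fixed by $A[-\ell-L,\ell+L]$ and by $A[\ell-L,3\ell+L]$, hence by $A[-L,m+L]$. Adding the mirror estimate gives (b).
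\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{upper_bound}]
  We first record the actions of $a^m$, of $b^m$ and of a finite generating set of $K_D$. This takes at most $Cn$ entries, with $C$ independent of $m$. Then, for $r=D+1,\ldots,D+\ell$, we pass from $K_{r-1}$ to $K_r$ by two applications of Lemma \ref{step} and two of its mirror. By Proposition \ref{filtration} this describes the action of $G_m$. We make the following choices.
  \begin{itemize}
  \item If $2r<\ell+D$, we use the points $(0,\pm r)$ and their mirrors, with $I=\{0\}$.
  \item If $2r \ge \ell+D$, we use $(r-\ell,r)$ with $I=[0,w]$, and $(\ell-r,-r)$ with $I=[-w,0]$, and their mirrors. The intervals $i+I$ are $[r-\ell,r-D]$ and $[D-r,\ell-r]$, so Lemma \ref{step} applies. If alternative (a) of Lemma \ref{dichotomy} fails, we use the second form of Lemma \ref{step} at these stages.
  \end{itemize}

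  We bound the number of entries on average over a choice of origin. For $0 \le j<m$, twisting the action by conjugation by $(ab)^j$ replaces $\Omega_0$ with $\Omega_{(j,j)}$. This translates the indices of the sets $\Omega_z$, and changes neither $Y$ nor the functions $\alpha_I$, $\beta_I$.

  At a stage of the first kind, as $j$ varies, the sets $\Omega_{(j,j\pm r)}$ and $\Omega_{(j\mp r,j)}$ have the same union. By \eqref{balance}, the stage uses on average at most $2(2g-2)n$ entries.

  At a stage of the second kind, each of the four sets $\Omega_z$ sweeps out $Y$ as $j$ varies. If (a) holds, the mean of $\omega$ on $Y$ is at most $2-\eta/2$. So the stage uses on average at most
  \begin{equation} \label{gain}
    (2-\eta/2)(2g-2)n
  \end{equation}
  entries. Otherwise (b) holds. A point fixed by $A[-L,m+L]$ has $q=1$, so its two $\beta$-terms vanish, and its two $\alpha$-terms have been reduced to at most $1/2$ each. The mirror statement holds for $B$. The average number of entries is then at most
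  \[
  \left(\tfrac7{10}+2\cdot\tfrac3{10}\right)(2g-2)n+4n \le \tfrac95(2g-2)n,
  \]
  because $g \ge 5$. This is again at most \eqref{gain}.

  There are $\ell$ stages, of which at least $\ell/2$ are of the second kind. So for some $j$ they use in total at most
  \begin{equation} \label{total}
    (2\ell-\eta\ell/4)(2g-2)n = 2(1-\delta)hn
  \end{equation}
  entries, where $\delta=\eta/8$. Recording $j$ and the alternative used, we obtain (1).

  Now suppose that the action extends to $H_m$. Since $F(ab)=(x_0,x_0)$, the element $ab$ normalises $H_m$. So the twists above are again actions of $H_m$, and we choose one satisfying \eqref{total}. We record the action of $\sigma \in H_m$ at the start, using $n$ entries. As
  \[
  a^{\pm r}t_\nu a^{\mp r} = \sigma\,(b^{\pm r}u_\nu b^{\mp r})\,\sigma^{-1},
  \]
  at each stage the two applications of Lemma \ref{step} and the two applications of its mirror now give the same information. We keep whichever pair uses fewer entries, which at least halves \eqref{total}. Since $H_m=\langle G_m,\sigma \rangle$, this proves (2).
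\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_group}]
  In a transitive action, a normal subgroup with a fixed point acts trivially. So the coset action of a subgroup as in (1) is mixed.

  Consider next a subgroup of index $n>1$ in $H_m$ which is not contained in $G_m$. Then $G_m$ is transitive on its cosets. If one of the groups $N_i \cap G_m$ had a fixed point it would act trivially, and so would the other, which is its conjugate by $\sigma$. These two groups generate $G_m$, which contradicts $n>1$. So this action is mixed too.

  A subgroup is the stabiliser of a point in its coset action. The theorem therefore follows from Proposition \ref{upper_bound} with $c=\delta/2$, as soon as $\delta h>2C$.
\end{proof}

\end{document}
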